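\documentclass[12pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\renewcommand{\Pr}{\mathrm{P}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

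\title{A short proof of the validity of dependent multiplier bootstraps for $U$-statistics under mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and self-contained proof is given of the theorem of \cite{BucKoj16} on dependent multiplier bootstraps for sequential $U$-statistics. The linear part is handled by a martingale approximation, which makes blocking and a separate tightness argument unnecessary. All degenerate remainders are handled by one maximal inequality with deterministic weights. The proof covers absolutely regular and strongly mixing observations in any dimension. It needs less than the original one: the bandwidth only has to be $o(n)$, and the mixing coefficients may decay more slowly.

\medskip

\noindent {\it Keywords:} alpha and beta mixing; change-point detection; martingale approximation; maximal inequality; multiplier bootstrap.
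\end{abstract}

\section{Introduction}

Inference based on a $U$-statistic of a time series involves an unknown long-run variance, and resampling is a common way of dealing with it. To describe the setting, let $(X_i)_{i \in \N}$ be a strictly stationary sequence in $\R^d$ with marginal law $\mu$, and let $h:\R^d\times\R^d\to\R$ be symmetric and measurable. The word {\em interval} will mean a set of consecutive integers. For an interval $A$ with $|A| \geq 2$ elements, put
$$
U_{h,A} = \binom{|A|}{2}^{-1} \sum_{i,j \in A,\ i<j} h(X_i,X_j).
$$
With $X,X'$ independent of law $\mu$, the decomposition of \cite{Hoe48} reads
\begin{equation}
\label{eq:hoeff}
h(x,y) = \theta + h_1(x) + h_1(y) + h_2(x,y),
\end{equation}
where $\theta = \Ex\, h(X,X')$ and $h_1(x) = \Ex\, h(x,X) - \theta$. The kernel $h_2$ is {\em degenerate}, that is, $\Ex\, h_2(x,X) = 0$ for $\mu$-almost every $x$.

Write $[n] = \{1,\dots,n\}$ and, for $s \in [0,1]$, let $A_s = \{1,\dots,\ip{ns}\}$, $A_s^c = [n]\setminus A_s$ and $s_n = \ip{ns}/n$. The processes of interest are
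\begin{align*}
\U_n(s) &= \sqrt n\, s_n (U_{h,A_s} - \theta), && s \in [2/n,1], \\
\D_n(s) &= \sqrt n\, s_n(1-s_n) (U_{h,A_s} - U_{h,A_s^c}), && s \in [2/n,1-2/n],
\end{align*}
both set to zero elsewhere on $[0,1]$. Multiplier bootstraps for such processes go back to \cite{GomHor02} in the independent case. Using dependent multipliers in the sense of \cite{Buh93} \citep[see also][]{Sha10}, \cite{BucKoj16} showed that two such schemes are valid under mixing. Our aim is a simpler proof of that result (Proposition~2.5 in the arXiv version of their paper) and of its counterpart for $\D_n$ (Proposition~3.2 there).

The original proof treats the linear part by big and small blocks, characteristic functions, a fourth moment inequality and a tightness criterion. It then examines several degenerate remainders one at a time, using the covariance inequalities and almost sure rates of \cite{DehWen10a,DehWen10b} and further increment bounds. We know of no later proof of the same statement. \cite{WegWen22} allow a bandwidth of order $o(n)$, but for a different bootstrap, with Gaussian multipliers and functionals of absolutely regular sequences. \cite{Gir23,Gir26} gives weak conditions for the convergence of sequential $U$-statistics under absolute regularity, without multipliers.

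The present proof rests on two observations. First, multipliers that are independent of the data turn martingale differences into martingale differences, and they barely change over a fixed number of time steps. The martingale approximation of \cite{Gor69} and \cite{Han73} therefore survives multiplication, and the joint functional limit follows from the martingale central limit theorem. Second, the largest of $n$ multipliers grows more slowly than any power of $n$, so in the degenerate part they may be frozen and treated as bounded weights. One estimate for weighted sums over rectangles then covers both bootstraps and both processes.

Under absolute regularity, that estimate takes a few lines. It combines the argument of \cite{Yos76} with the Rademacher--Menshov dyadic decomposition, much as \cite{Gir26} does for unweighted sums. Strong mixing needs more. The inequality of \cite{DehWen10a} is stated for $d=1$ and relies on a coupling of \cite{Bra83}, whose usual extension to $\R^d$ has exponents that deteriorate with $d$. For $d>1$, \cite{BucKoj16} refer to \cite{DehVogWenWie17}, while \cite{BucSta23} confine their strong mixing results to $d=1$. We avoid coupling and instead bound polynomially many partial sums simultaneously (Lemma~\ref{lem:many}). In contrast with the bracketing results of \cite{AndPol94}, the required mixing rate does not depend on the degree of the polynomial. We have not seen this lemma elsewhere. Its ingredients are a version of the Hilbert space covariance inequality of \cite{DehPhi82} and a doubling recursion of the kind used for $\rho$-mixing sequences by \cite{Ibr75}.

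Sections~\ref{sec:U} and~\ref{sec:D} state the results for $\U_n$ and $\D_n$, and Section~\ref{sec:con} contains closing remarks. The proofs are in the appendices: Appendix~\ref{app:lin} deals with the linear part, Appendix~\ref{app:deg} with the degenerate part, and Appendix~\ref{app:main} combines the two.

\section{Validity of the two bootstraps for $\U_n$}
\label{sec:U}

\subsection{Definitions}

Let $\alpha_r$ and $\beta_r$ be the suprema over $k$ of
$$
\sup_{E,F} |\Pr(E \cap F) - \Pr(E)\Pr(F)| \qquad \mbox{and} \qquad \Ex \sup_F |\Pr(F \mid X_i,\, i \leq k) - \Pr(F)|,
$$
respectively, where $E \in \sigma(X_i : i \leq k)$ and $F \in \sigma(X_i : i \geq k+r)$. Recall that $\alpha_r \leq \beta_r$. Let $\QQ$ consist of $\mu \otimes \mu$ and the laws of $(X_1,X_k)$, $k \in \N$. The continuity conditions below come from \cite{DehWen10a} and \cite{DenKel86}.

\begin{defn}
\label{defn:kernel}
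(a) The kernel $h$ has uniform $q$-moments if $\sup_{Q \in \QQ} \int |h|^q \,\mathrm{d}Q < \infty$.

\noindent (b) It is $\Pr$-Lipschitz-continuous if, for some $L$ and all $\eps>0$,
$$
\Ex \{ |h(Z,V) - h(Z',V)| \1(\|Z-Z'\| \leq \eps) \} \leq L \eps
$$
whenever the laws of $(Z,V)$ and $(Z',V)$ belong to $\QQ$.

\noindent (c) It satisfies the variation condition if, for some $L$ and all $\eps>0$, the oscillation of $h$ on the closed ball of radius $\eps$ around $(X,X') \sim \mu\otimes\mu$ has expectation at most $L\eps$.
\end{defn}

\begin{defn}
\label{defn:mult}
A dependent multiplier sequence $(\xi_{i,n})_{i \in \N}$ is one with the following properties.
\begin{enumerate}[({M}1)]
\item It is strictly stationary and independent of the data, with mean $0$, variance $1$ and $\sup_n \Ex |\xi_{1,n}|^\nu < \infty$ for every $\nu \geq 1$.
\item The variables $\xi_{i,n}$ and $\xi_{j,n}$ are independent if $|i-j| > \ell_n$, where $\ell_n \to \infty$ and $\ell_n = o(n)$.
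\item $\Ex(\xi_{i,n}\xi_{j,n}) = \varphi\{(i-j)/\ell_n\}$, where $\varphi:\R\to[0,1]$ is even, vanishes outside $[-1,1]$, and is continuous at $0$ with $\varphi(0)=1$.
\end{enumerate}
\end{defn}

\subsection{Dependent multiplier bootstraps}

Fix $M \in \N$ and let $(\xi_{i,n}^{(m)})_{i \in \N}$, $m = 1,\dots,M$, be independent copies of a dependent multiplier sequence, jointly independent of the data. With $\xi_{i,n}^{(0)} = 1$, set
$$
\Hb_n^{(m)}(s) = \frac{2}{\sqrt n} \sum_{i \in A_s} \xi_{i,n}^{(m)} h_1(X_i), \qquad m = 0,\dots,M.
$$
Since $h_1$ is unknown, it is estimated from a subsample $A$. For intervals $I \subset A \subset [n]$ and $i \in A$, let
$$
\hat h_A(X_i) = \frac{1}{|A|-1} \sum_{j \in A \setminus \{i\}} h(X_i,X_j) - U_{h,A}, \qquad \V_n^{(m)}(I,A) = \frac{2}{\sqrt n} \sum_{i \in I} \xi_{i,n}^{(m)} \hat h_A(X_i),
$$
where $\hat h_A = 0$ if $|A|=1$. The two bootstrap replicates of $\U_n$ are
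$$
\hat \U_n^{(m)}(s) = \V_n^{(m)}(A_s,[n]) \qquad \mbox{and} \qquad \check \U_n^{(m)}(s) = \V_n^{(m)}(A_s,A_s).
$$
Below, $\leadsto$ is weak convergence as in \cite{vanWel96}, $\|\cdot\|_\infty$ is the norm of $\ell^\infty([0,1])$, and $\B$ is a standard Brownian motion. The next result is proved in Appendix~\ref{app:main}.

\begin{prop}[Validity for $\U_n$]
\label{prop:U}
Let $h$ have uniform $(4+\delta)$-moments for some $\delta>0$, and let $b > 2(4+\delta)/(2+\delta)$. Assume either that
\begin{enumerate}[(i)]
\item $\beta_r = O(r^{-b})$, or that
\item $\alpha_r = O(r^{-b})$, $\Ex\|X_1\|^\gamma < \infty$ for some $\gamma>0$, and $h$ is $\Pr$-Lipschitz-continuous or satisfies the variation condition.
\end{enumerate}
Then $\sigma^2 = \Ex\{h_1(X_1)^2\} + 2\sum_{i \geq 2} \Ex\{h_1(X_1)h_1(X_i)\}$ converges absolutely and, for $m = 1,\dots,M$,
\begin{equation}
\label{eq:equiv}
\|\U_n - \Hb_n^{(0)}\|_\infty + \|\hat\U_n^{(m)} - \Hb_n^{(m)}\|_\infty + \|\check\U_n^{(m)} - \Hb_n^{(m)}\|_\infty = o_\Pr(1).
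\end{equation}
Moreover, in $\{\ell^\infty([0,1])\}^{2M+1}$,
$$
\big(\U_n,\hat\U_n^{(1)},\dots,\hat\U_n^{(M)},\check\U_n^{(1)},\dots,\check\U_n^{(M)}\big) \leadsto \big(\U,\U^{(1)},\dots,\U^{(M)},\U^{(1)},\dots,\U^{(M)}\big),
$$
where $\U,\U^{(1)},\dots,\U^{(M)}$ are independent copies of $2\sigma\B$.
\end{prop}

\cite{BucKoj16} reach the same conclusions under three further restrictions: $b > 2(4+\delta)/\delta$; $b > (3\gamma\delta+\delta+5\gamma+2)/(\gamma\delta)$ in case~(ii); and $\ell_n = O(n^{1/2-\eps})$ for some $1/(6+2\delta) < \eps < 1/2$. Their result is thus contained in Proposition~\ref{prop:U}.

\section{Validity of the two bootstraps for $\D_n$}
\label{sec:D}

The replicates of $\D_n$ are built from both sides of the candidate change-point:
\begin{align*}
\hat\D_n^{(m)}(s) &= (1-s_n) \V_n^{(m)}(A_s,[n]) - s_n \V_n^{(m)}(A_s^c,[n]), \\
\check\D_n^{(m)}(s) &= (1-s_n) \V_n^{(m)}(A_s,A_s) - s_n \V_n^{(m)}(A_s^c,A_s^c).
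\end{align*}
The following result is also proved in Appendix~\ref{app:main} and needs no new estimate.

\begin{prop}[Validity for $\D_n$]
\label{prop:D}
With the assumptions of Proposition~\ref{prop:U}, in $\{\ell^\infty([0,1])\}^{2M+1}$,
$$
\big(\D_n,\hat\D_n^{(1)},\dots,\hat\D_n^{(M)},\check\D_n^{(1)},\dots,\check\D_n^{(M)}\big) \leadsto \big(\D,\D^{(1)},\dots,\D^{(M)},\D^{(1)},\dots,\D^{(M)}\big),
$$
where $\D,\D^{(1)},\dots,\D^{(M)}$ are independent copies of $s \mapsto 2\sigma\{\B(s)-s\B(1)\}$.
\end{prop}

In particular, the change-point statistic $\|\D_n\|_\infty$ and its $M$ replicates under either scheme converge jointly to independent copies of $\|\D\|_\infty$.

\section{Conclusion}
\label{sec:con}

Both bootstraps are valid for every bandwidth allowed by Definition~\ref{defn:mult}, under one mixing rate that depends neither on $d$ nor on $\gamma$. We have kept the $(4+\delta)$-moment assumption of the original theorem, and we do not revisit the limit theorems without multipliers that \cite{BucKoj16} state under $(2+\delta)$-moments. It would be of interest to know how far the moment assumption can be relaxed in case~(ii).

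\appendix

\section{The linear part}
\label{app:lin}

The assumptions of Proposition~\ref{prop:U} are in force in all appendices. We put
$$
q = 4+\delta, \qquad a = b(1-2/q) > 2, \qquad Y_i = h_1(X_i),
$$
so that $\alpha_r^{1-2/q} = O(r^{-a})$. By Jensen's inequality, $Y_i \in L^q$ and $h_2$ has uniform $q$-moments. The letter $C$ denotes constants that do not depend on $n$. We may extend $(X_i)$ to a two-sided stationary sequence, independent of the multipliers, with the same mixing coefficients.

Besides Doob's inequality and the ergodic theorem, we use three classical facts. In the first two, $Z$ is measurable with respect to $\sigma(X_i : i \leq k)$ and $Z'$ with respect to $\sigma(X_i : i \geq k+r)$.
\begin{enumerate}[({F}1)]
\item If $Z,Z'$ are real, $p,p' \in [1,\infty]$ and $1/p+1/p'<1$, then
$$
|\Cov(Z,Z')| \leq 10\, \alpha_r^{1-1/p-1/p'} \|Z\|_p \|Z'\|_{p'}.
$$
This is Davydov's inequality \citep[see][Section~1.2]{Dou94}.
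\item The law of $(Z,Z')$ and the product of its marginals differ by at most $\beta_r$ on every measurable set \citep[see][Section~1.1]{Dou94}.
\item Consider a sequence of vector-valued martingales starting at $0$. Suppose that the expected largest jump on each bounded time interval tends to $0$, and that the quadratic covariation matrix at each time $s$ tends in probability to $s\Sigma$. Then the sequence converges weakly to a Brownian motion with covariance $\Sigma$ \citep[Theorem~7.1.4]{EthKur86}. The limit being continuous, the convergence also holds for the uniform metric on $[0,1]$.
\end{enumerate}

\begin{prop}[Multiplier central limit theorem]
\label{prop:lin}
The processes $\Hb_n^{(0)},\dots,\Hb_n^{(M)}$ converge jointly to independent copies of $2\sigma\B$. Furthermore, $\|\max_{t \leq n} |Y_1+\dots+Y_t|\|_2 \leq C\sqrt n$.
\end{prop}

\begin{proof}
The series for $\sigma^2$ converges absolutely by (F1). Let $\FF_j = \sigma(X_i : i \leq j)$ and
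$$
D_{j,k} = \Ex(Y_{j+k} \mid \FF_j) - \Ex(Y_{j+k} \mid \FF_{j-1}), \qquad d_k = \|D_{0,k}\|_2, \qquad k \geq 0.
$$
Applying (F1) to $Z = \Ex(Y_k \mid \FF_0)$ and $Z' = Y_k$, whose covariance is $\|Z\|_2^2$, gives
$$
d_k \leq \|\Ex(Y_k \mid \FF_0)\|_2 \leq C \alpha_k^{1/2-1/q} = O(k^{-a/2}).
$$
Hence $\sum_k d_k < \infty$ and $Y_i = \sum_{k \geq 0} D_{i-k,k}$ in $L^2$. Doob's inequality, applied for each $k$, gives the second claim. Also, $D_j = \sum_{k \geq 0} D_{j,k}$ is a stationary martingale difference sequence in $L^2$, and it is ergodic because $(X_i)$ is mixing.

Fix $m \in \{0,\dots,M\}$, write $\xi_i = \xi_{i,n}^{(m)}$, and enlarge every $\FF_j$ by all the multipliers. Then
$$
\sum_{i=1}^t \xi_i (Y_i - D_i) = \sum_{k \geq 0} R_k(t), \qquad R_k(t) = \sum_{i=1}^t \xi_i D_{i-k,k} - \sum_{i=1}^t \xi_i D_{i,k}.
$$
Each $R_k$ is a difference of two martingales, so $\|\max_{t \leq n} |R_k(t)|\|_2 \leq 4 d_k \sqrt n$. For fixed $k$, a shift of the index gives
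$$
R_k(t) = \sum_{j=1}^t (\xi_{j+k} - \xi_j) D_{j,k} + \sum_{j=1-k}^{0} \xi_{j+k} D_{j,k} - \sum_{j=t-k+1}^{t} \xi_{j+k} D_{j,k}.
$$
The maximum over $t \leq n$ of the first sum has $L^2$ norm at most $2 \sqrt n\, d_k \|\xi_{1+k}-\xi_1\|_2$, which is $o(\sqrt n)$ by (M3). The other two sums are together bounded by $2k \max_{-k < j \leq n} |\xi_{j+k}D_{j,k}|$. This is $o(\sqrt n)$ in $L^2$, because the variables $(\xi_{j+k}D_{j,k})^2$ are uniformly integrable in $j$ and $n$. Dominated convergence in $k$ yields
\begin{equation}
\label{eq:mart}
\Big\| \max_{t \leq n} \Big| \sum_{i=1}^t \xi_i (Y_i - D_i) \Big| \Big\|_2 = o(\sqrt n).
\end{equation}
The case $m=0$ shows that $\Ex D_0^2 = \lim n^{-1}\Var(Y_1+\dots+Y_n) = \sigma^2$.

It remains to apply (F3) to the martingales $n^{-1/2} \sum_{j \leq ns} \xi_{j,n}^{(m)} D_j$, $m=0,\dots,M$. The jump condition again follows from uniform integrability. For the covariations, let $w_j = \xi_{j,n}^{(m)}\xi_{j,n}^{(m')} - \1(m=m')$. These variables are centered, bounded in $L^2$, uncorrelated at lags exceeding $\ell_n$, and independent of $(D_j)$. Truncating $D_j^2$ at a level $K$, we get, for fixed $s$,
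$$
\Ex \Big| \frac1n \sum_{j \leq ns} w_j D_j^2 \Big| \leq C K (\ell_n/n)^{1/2} + C\, \Ex (D_0^2-K)_+ .
$$
The right side vanishes as $n \to \infty$ and then $K \to \infty$. By the ergodic theorem, the covariations therefore tend to $s\sigma^2 \1(m=m')$. The first claim follows from (F3) and~\eqref{eq:mart}.
\end{proof}

\section{The degenerate part}
\label{app:deg}

For a kernel $g$, not necessarily symmetric, and deterministic weights $u_i,v_j \in [-1,1]$, let
$$
G(I,J) = \sum_{i \in I,\ j \in J,\ i<j} u_i v_j\, g(X_i,X_j), \qquad \Gamma_n(g) = \max_{I,J} |G(I,J)|,
$$
the maximum being over all intervals $I,J \subset [n]$. Note that $\Gamma_n$ is subadditive in $g$.

\begin{prop}[Maximal inequality]
\label{prop:deg}
There are $C,\eta>0$ such that, for all $n$ and all weights,
$$
\Pr\{ \Gamma_n(h_2) > C n^{3/2-\eta} \} \leq C n^{-\eta}.
$$
\end{prop}

After adding zero weights, we may assume in this appendix that $n \geq 2$ is a power of two. The {\em dyadic intervals of level} $\nu$ are obtained by cutting $[n]$ into consecutive pieces of length $2^\nu$. Every interval is a disjoint union of dyadic ones, at most two from each level. We begin with a lemma that settles case~(i).

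\begin{lem}[From covariances to maxima]
\label{lem:cov}
Suppose that, for all $i<j$ and $i'<j'$,
\begin{equation}
\label{eq:four}
|\Ex\{ g(X_i,X_j) g(X_{i'},X_{j'}) \}| \leq K^2 (1+r)^{-a}, \qquad r = \max(t_2-t_1,\,t_4-t_3),
\end{equation}
where $t_1 \leq \dots \leq t_4$ are $i,j,i',j'$ in increasing order. Then $\Ex\, \Gamma_n(g) \leq C K n \log^2 n$.
\end{lem}

\begin{proof}
A quadruple $(i,j,i',j') \in I \times J \times I \times J$ with a given $r$ splits into two pairs whose differences are at most $r$, one of them being equal to $r$. For each of the three possible pairings, one can choose an $I$-index in one pair and a $J$-index in the other. These two indices and the two signed differences determine the quadruple. There are thus at most $C|I||J|(1+r)$ such quadruples, and $a>2$ gives $\Ex\, G(I,J)^2 \leq CK^2|I||J|$.

Summing over the dyadic $I$ of one level and the dyadic $J$ of one level shows that the largest of the corresponding $|G(I,J)|$ has $L^2$ norm at most $CKn$. Finally, $\Gamma_n(g)$ is at most four times the sum of these maxima over the $(1+\log_2 n)^2$ pairs of levels.
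\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:deg} under (i)]
We check~\eqref{eq:four} for $g=h_2$. For $r=0$, use the Cauchy--Schwarz inequality. For $r \geq 1$, one of $t_1,t_4$ is at distance at least $r$ from the other three indices. If the corresponding observation is replaced by an independent copy, the expectation in~\eqref{eq:four} becomes zero by degeneracy. The product of the two kernels is bounded in $L^{q/2}$ before and after this replacement. By (F2) and H\"older's inequality, the expectation changes by at most $C\beta_r^{1-2/q} \leq Cr^{-a}$. Lemma~\ref{lem:cov} and Markov's inequality complete the proof.
\end{proof}

Case~(ii) requires one more lemma. The idea is that the sums over two separated stretches are rarely large in the same coordinates. Merging the stretches then hardly increases the $\ell^p$ norm when $p$ is large.

\begin{lem}[Polynomially many sums]
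\label{lem:many}
For any $\rho,\kappa>0$, there are $C,\eta>0$ with the following property. If $N \leq n^\rho$ and $\psi_1,\dots,\psi_N$ satisfy $\Ex\,\psi_c(X) = 0$, $\Ex\,\psi_c(X)^4 \leq 1$ and $|\psi_c| \leq n^{1/6}$, then, for all weights $v_j \in [-1,1]$,
$$
\Pr \Big\{ \max_{c \leq N} \max_{J \subset [n]} \Big| \sum_{j \in J} v_j \psi_c(X_j) \Big| > C n^{1/2+\kappa} \Big\} \leq C n^{-\eta},
$$
where $J$ ranges over intervals.
\end{lem}

\begin{proof}
Let $S_J \in \R^N$ be the vector of the sums over $J$, and let $|\cdot|_p$ be the $\ell^p$ norm on $\R^N$. Fix $p \geq 2$ with $(3+\rho)/p < \kappa/2$, and put $r = \lceil n^{1/3} \rceil$ and $\lambda = n^{1/2+\kappa/2}$. The coordinates of $S_J$ have variance at most $C|J|$, by (F1) and $b>2$. They are bounded by $2\lambda$ if $|J| \leq r$.

Take a dyadic $J$ with $|J|>r$ and halves $J',J''$. Delete the last $r$ indices of $J'$ (all of them if $|J'| \leq r$). In the vectors of sums over the rest of $J'$ and over $J''$, replace every coordinate of modulus at most $\lambda$ by zero, and call the results $x$ and $y$. Then
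\begin{equation}
\label{eq:split}
|S_J - x - y|_p \leq 4\lambda N^{1/p}, \qquad |x|_p \leq |S_{J'}|_p + 2\lambda N^{1/p}, \qquad |y|_p \leq |S_{J''}|_p.
\end{equation}
Define $V_c = (|x_c|/|x|_p)^{p/2}$ and $W_c = (|y_c|/|y|_p)^{p/2}$, with $0/0=0$. The vectors $V,W$ lie in the Euclidean unit ball, and they depend on observations that are more than $r$ apart. For $z \in \R^N$, (F1) gives
$$
\Cov(\langle V,z\rangle, \langle W,z\rangle) \leq C r^{-a} \|\langle V,z\rangle\|_q \|\langle W,z\rangle\|_q .
$$
Integrate this in $z$ against the standard Gaussian measure. By H\"older's inequality and Fubini's theorem, the product of norms has integral at most the squared $L^q$ norm of a standard normal variable. Hence $\Ex\langle V,W\rangle \leq \langle \Ex V, \Ex W\rangle + Cr^{-a}$, with $C$ independent of $N$. Next, by the Cauchy--Schwarz and Chebyshev inequalities,
$$
(\Ex V_c)^2 \leq \Pr(x_c \neq 0)\, \Ex V_c^2 \leq C|J|\lambda^{-2}\, \Ex V_c^2 .
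$$
Thus $|\Ex V|_2^2 \leq C|J|\lambda^{-2}$, and likewise for $W$, so that $\Ex\langle V,W\rangle \leq C(|J|\lambda^{-2} + r^{-a})$. The sum of these bounds over all dyadic $J$ with $|J|>r$ is at most
$$
C(n\lambda^{-2}\log n + n r^{-1-a}) \leq C(n^{-\kappa}\log n + n^{(2-a)/3}) \leq Cn^{-\eta}.
$$
By Markov's inequality, outside an event of probability $Cn^{-\eta}$ we have $\langle V,W\rangle \leq p^{-p}$ for all these $J$. We work outside that event.

Since $|x_c+y_c| \leq \max(|x_c|,|y_c|) + |x_cy_c|^{1/2}$,
$$
|x+y|_p \leq \big(2^{1/p} + \langle V,W\rangle^{1/p}\big) \max(|x|_p,|y|_p) \leq (1+2/p) \max(|x|_p,|y|_p).
$$
Let $B_\nu$ be the maximum of $|S_J|_p$ over the dyadic $J$ of level $\nu$. Then $B_\nu \leq 2\lambda N^{1/p}$ if $2^\nu \leq r$. Otherwise, \eqref{eq:split} gives
$$
B_\nu \leq (1+2/p) B_{\nu-1} + 8\lambda N^{1/p}.
$$
As $(1+2/p)^{\log_2 n} \leq n^{3/p}$, it follows that $B_\nu \leq C\lambda n^{(3+\rho)/p}\log n$ for all $\nu$. Every interval $J$ therefore satisfies $|S_J|_p \leq C\lambda n^{(3+\rho)/p}\log^2 n \leq Cn^{1/2+\kappa}$.
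\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:deg} under (ii)]
We truncate $h$, apply Lemma~\ref{lem:cov} to a coarse discretization, and apply Lemma~\ref{lem:many} to a fine discretization of what is left. Norms of kernels refer to $\mu\otimes\mu$.

\smallskip
\noindent {\em Step 1: truncation.} Choose $\tau$ with $1/(2q-2) < \tau < 1/6$ and put $T = n^\tau$. Replacing $h$ by $(-T)\vee h\wedge T$ changes $h$, and hence $h_2$, by at most $CT^{1-q}$ in $L^1(Q)$ for every $Q \in \QQ$. It therefore changes $\Gamma_n(h_2)$ by at most $Cn^{2-\tau(q-1)}$ in mean, and this exponent is less than $3/2$. The conditions of Definition~\ref{defn:kernel} are preserved with the same constants. We may thus assume that $|h| \leq T$.

\smallskip
\noindent {\em Step 2: coarse discretization.} For $\eps \in (0,1)$, cut $[-\eps^{-1/\gamma},\eps^{-1/\gamma}]^d$ into cubes of diameter at most $\eps$ and add the complement as an {\em outer} cell. This partition $\PP_\eps$ has at most $C\eps^{-d'}$ cells, where $d' = d(1+1/\gamma)$, and its outer cell has probability at most $C\eps$.

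Take $\eps = n^{-1/(4d')}$. Let $\Pi$ average a kernel in its first variable, with respect to $\mu$, over each cell of $\PP_\eps$ (null cells can be ignored). By degeneracy,
$$
\Pi h_2(x,y) = \sum_{c \in \PP_\eps} \{\1(x \in c) - \mu(c)\} \chi_c(y), \qquad \chi_c(y) = \Ex\{h_2(X,y) \mid X \in c\},
$$
and each $\chi_c$ is centered and bounded by $4T$. Each of the at most $Cn^{1/4}$ summands is a product of two centered bounded functions. By (F1) with $p=p'=\infty$, it satisfies~\eqref{eq:four} with $K=CT$. Lemma~\ref{lem:cov} gives $\Ex\,\Gamma_n(\Pi h_2) \leq Cn^{17/12}\log^2 n$.

For any kernel $f$, write $f^\circ(x,y) = f(x,y) - \Ex f(x,X)$. Since $h_2(x,y) = h^\circ(x,y) - h_1(y)$,
$$
h_2 - \Pi h_2 = g^\circ, \qquad \mbox{where } g = h - \Pi h.
$$
It remains to bound $\Gamma_n(g^\circ)$. Let $Z \sim \mu$, let $Z'$ be a conditionally independent copy of $Z$ given its cell, and let $V \sim \mu$ be independent of both. Use either continuity condition on the cubes and the Cauchy--Schwarz inequality on the outer cell to get
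$$
\|g\|_1 \leq \Ex|h(Z,V) - h(Z',V)| \leq L\eps + C\eps^{1/2}.
$$
Since $\|g\|_q \leq C$ and $q>4$, interpolation gives $\|g\|_4 \leq Cn^{-\kappa}$ for some $\kappa>0$. We may take $\kappa \leq \min(1/8,\,1/6-\tau)$.

\smallskip
\noindent {\em Step 3: fine discretization.} Now take $\eps = n^{-4}$. We construct a kernel $f$ with $|f| \leq T$ that depends on $x$ only through its cell in $\PP_\eps$ and satisfies
\begin{equation}
\label{eq:fine}
\|h-f\|_1 \leq C/n, \qquad \Ex\{(h-f)_+(X_i,X_j)\} \leq C/n, \quad 1 \leq i<j \leq n.
\end{equation}
Under the variation condition, let $f(x,y)$ be the supremum of $h(\cdot,y)$ over the cell of $x$. (It is universally measurable in $y$, so we may take a Borel version with respect to $\mu$.) Then $f \geq h$ and $\|h-f\|_1 \leq L\eps + CT\eps$, which gives~\eqref{eq:fine}.

Under $\Pr$-Lipschitz-continuity, let $V = X_n$, let $Z_r = X_r$ for $1 \leq r<n$, and let $Z_n \sim \mu$ be independent of the data. The pairs $(Z_r,V)$ run through all the laws occurring in~\eqref{eq:fine}. Let $R$ be uniform on $[n]$ and independent of the rest, and let $\mathcal G$ be generated by $V$ and the cell of $Z_R$. Define $f$ by $f(Z_R,V) = \Ex\{h(Z_R,V) \mid \mathcal G\}$. Let $(Z_1',\dots,Z_n',R')$ be a conditionally independent copy of $(Z_1,\dots,Z_n,R)$ given $\mathcal G$. Then $(Z_r',V)$ has the same law as $(Z_r,V)$, and $Z_R$ and $Z'_{R'}$ lie in the same cell. Hence
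\begin{align*}
\frac1n \sum_{r=1}^n \Ex\{|h-f|(Z_r,V)\} &\leq \Ex|h(Z_R,V) - h(Z'_{R'},V)| \\
&\leq CT\eps + \sum_{r,r'=1}^n \Ex\{ |h(Z_r,V) - h(Z'_{r'},V)| \1(\|Z_r - Z'_{r'}\| \leq \eps) \} \\
&\leq CT\eps + Ln^2\eps \leq Cn^{-2},
\end{align*}
and~\eqref{eq:fine} follows again.

\smallskip
\noindent {\em Step 4: the bound on $\Gamma_n(g^\circ)$.} Splitting the weights into positive and negative parts, we may assume that they lie in $[0,1]$. Since the argument also applies to $-h$, it suffices to bound the sums from above.

Let $\tilde g = f - \Pi h$, with $\Pi$ as in Step~2. Then $|\tilde g| \leq 2T$ and, by~\eqref{eq:fine},
$$
\|\tilde g\|_4 \leq \|g\|_4 + C(T^3/n)^{1/4} \leq Cn^{-\kappa}.
$$
Put $\omega(x) = \|\tilde g(x,X)\|_4 + n^{-\kappa}$, so that $\Ex\,\omega(X) \leq Cn^{-\kappa}$. The functions $\tilde g^\circ(x,\cdot)/\{4\omega(x)\}$ are centered, have fourth moments at most $1$, and are bounded by $n^{\tau+\kappa} \leq n^{1/6}$. They depend on $x$ only through its coarse and fine cells, so there are at most $Cn^{4d'+1/4}$ of them. By Lemma~\ref{lem:many}, applied with $\kappa/2$, outside an event of probability $Cn^{-\eta}$,
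$$
\Big| \sum_{j \in J} v_j \tilde g^\circ(x,X_j) \Big| \leq Cn^{1/2+\kappa/2}\omega(x) \qquad \mbox{for all $x$ and all intervals $J \subset [n]$.}
$$
Moreover, $g^\circ = \tilde g^\circ + (h-f)^\circ \leq \tilde g^\circ + e$, where $e(x,y) = (h-f)_+(x,y) + \Ex\{|h-f|(x,X)\}$. Taking $x=X_i$ and the interval $J \cap (i,n]$, we obtain outside the same event, for all $I$ and $J$,
$$
\sum_{i \in I,\ j \in J,\ i<j} u_iv_j\, g^\circ(X_i,X_j) \leq Cn^{1/2+\kappa/2} \sum_{i=1}^n \omega(X_i) + \sum_{1 \leq i<j \leq n} e(X_i,X_j).
$$
By~\eqref{eq:fine}, the right side has mean at most $Cn^{3/2-\kappa/2} + Cn$. All the bounds in mean obtained in Steps~1, 2 and~4 are $O(n^{3/2-2\eta})$ for small enough $\eta$, and Markov's inequality completes the proof.
\end{proof}

\section{Proofs of Propositions~\ref{prop:U} and~\ref{prop:D}}
\label{app:main}

Fix $m \in \{1,\dots,M\}$ and write $\xi_i = \xi_{i,n}^{(m)}$. For intervals $I \subset A \subset [n]$, let
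$$
\Delta(I,A) = \sum_{i \in I} \xi_i \{\hat h_A(X_i) - Y_i\}, \qquad \Delta_0(A) = |A|(U_{h,A}-\theta) - 2\sum_{i \in A} Y_i,
$$
with the convention that $U_{h,A}=\theta$ if $|A|=1$.

\begin{lem}[Linearization]
\label{lem:linear}
The maximum of $|\Delta(I,A)| + |\Delta_0(A)|$ over all intervals $I \subset A \subset [n]$ such that $A$ contains $1$ or $n$ is $o_\Pr(\sqrt n)$.
\end{lem}

\begin{proof}
If $t = |A| \geq 2$, then~\eqref{eq:hoeff} gives $\Delta_0(A) = t\,U_{h_2,A}$ and
\begin{equation}
\label{eq:algebra}
\hat h_A(X_i) - Y_i = -\frac{Y_i}{t-1} - \frac{t-2}{t(t-1)} \sum_{j \in A} Y_j + \frac{1}{t-1} \sum_{j \in A\setminus\{i\}} h_2(X_i,X_j) - U_{h_2,A}.
\end{equation}
Call $W \subset [n]$ a {\em window} if it is an interval containing $1$ or $n$ whose length is $n$ or a power of two. Every $A$ in the statement lies in a window with $|W| \leq 2|A|$.

Put $\xi^* = 1 \vee \max_{i \leq n}|\xi_i|$. Let $S_W$ and $\Xi_W$ be the maxima of $|\sum_{i \in J} Y_i|$ and $|\sum_{i \in J}\xi_i|$ over the intervals $J \subset W$. Let $\Gamma_W$ be the sum of the three values of $\Gamma_{|W|}(h_2)$ computed from $(X_i)_{i \in W}$ with the weights $(u_i,v_j)$ equal to $(1,1)$, $(\xi_i/\xi^*,1)$ and $(1,\xi_j/\xi^*)$. Multiply~\eqref{eq:algebra} by $\xi_i$, sum over $i \in I$, and split the double sum according to whether $j>i$ or $j<i$. This gives
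\begin{equation}
\label{eq:three}
|\Delta(I,A)| + |\Delta_0(A)| \leq C \Big( \xi^* \max_{i \leq n}|Y_i| + \frac{S_W\,\Xi_W}{|W|} + \frac{\xi^*\,\Gamma_W}{|W|} \Big),
\end{equation}
which is also true when $t=1$. We bound the three terms uniformly over the windows. Take $\eta \leq 1/4$ in Proposition~\ref{prop:deg}.

By (M1), $\xi^* = O_\Pr(n^{\eta/2})$. Since $\max_{i \leq n}|Y_i| = O_\Pr(n^{1/4})$, the first term is $o_\Pr(\sqrt n)$.

For the second term, let $\zeta_k = \xi_1+\dots+\xi_k$. We have $\|\zeta_k\|_2^2 \leq k(2\ell_n+1)$ and $\zeta_k^2 - \zeta_{k-1}^2 \leq 2\xi_k\zeta_k$. Hence
$$
\Ex \max_{k \leq w}\zeta_k^2 \leq 2\sum_{k \leq w}\|\zeta_k\|_2 \leq Cw^{3/2}\ell_n^{1/2}.
$$
By stationarity and Proposition~\ref{prop:lin}, $\Ex(S_W\Xi_W)/|W| \leq C(|W|\ell_n)^{1/4}$. The sum over all windows is at most $C(n\ell_n)^{1/4} = o(\sqrt n)$.

For the third term, the trivial bound $\Ex\,\Gamma_W \leq C|W|^2$ shows that $\Gamma_W/|W|$, summed over the windows with $|W| \leq n^{1/4}$, has mean $O(n^{1/4})$. To the other windows, apply Proposition~\ref{prop:deg} conditionally on the multipliers. Outside an event of probability at most $C\sum_{|W|>n^{1/4}}|W|^{-\eta} \to 0$, they all satisfy $\Gamma_W/|W| \leq Cn^{1/2-\eta}$. The third term in~\eqref{eq:three} is therefore $O_\Pr(n^{1/2-\eta/2})$.
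\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:U}]
The three differences in~\eqref{eq:equiv} vanish for $s<1/n$. For $s \geq 1/n$, they equal $n^{-1/2}\Delta_0(A_s)$, $2n^{-1/2}\Delta(A_s,[n])$ and $2n^{-1/2}\Delta(A_s,A_s)$. Thus~\eqref{eq:equiv} follows from Lemma~\ref{lem:linear}, and the joint convergence then follows from Proposition~\ref{prop:lin}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:D}]
Let $\mathbb K_n^{(m)}(s) = \Hb_n^{(m)}(s) - s_n\Hb_n^{(m)}(1)$, that is,
$$
\mathbb K_n^{(m)}(s) = \frac{2}{\sqrt n} \Big\{ (1-s_n)\sum_{i \in A_s}\xi_{i,n}^{(m)}Y_i - s_n\sum_{i \in A_s^c}\xi_{i,n}^{(m)}Y_i \Big\}.
$$
Lemma~\ref{lem:linear} applies to $A_s$, $A_s^c$ and $[n]$, so $\hat\D_n^{(m)}$ and $\check\D_n^{(m)}$ are uniformly within $o_\Pr(1)$ of $\mathbb K_n^{(m)}$. For $s \in [2/n,1-2/n]$,
$$
\D_n(s) - \mathbb K_n^{(0)}(s) = n^{-1/2}\{(1-s_n)\Delta_0(A_s) - s_n\Delta_0(A_s^c)\},
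$$
which is uniformly $o_\Pr(1)$ by the same lemma. For the remaining $s$, we have $\D_n(s)=0$ and $|\mathbb K_n^{(0)}(s)| \leq Cn^{-1/2}\max_{i \leq n}|Y_i| = o_\Pr(1)$. Since $|s_n-s| \leq 1/n$, Proposition~\ref{prop:lin} and the continuous mapping theorem give the result.
\end{proof}

\end{document}
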